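# Tight Trade-offs for Intersection Reporting among Flat Objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Afshani and Cheng [4] proved that a pointer machine that reports the $k$ triangles in $\mathbb R^3$ met by a query line in $Q+O(k)$ time needs $n^{4-o(1)}/Q^{63}$ space. The trade-off of Ezra and Sharir [12] uses roughly $\max\{n^4/Q^5,\ n^{5/2}/Q^2\}$ space, so the two bounds agree only when $Q=n^{o(1)}$.

We close this gap by proving a lower bound that matches the whole Ezra–Sharir curve. More generally, we determine the pointer machine trade-off, up to $n^\varepsilon$ factors, for lines against $(d-1)$-simplices in $\mathbb R^d$ and for triangles against triangles in $\mathbb R^4$. For $Q\le\sqrt n$, the answers are $n^{2d-2}/Q^{3d-4}$ and $n^6/Q^8$. The lower bound also covers $t$-flats against $(d-t)$-simplices for every $1\le t\le d-2$. There it shows that query time $n^{o(1)}+O(k)$ requires $n^{(t+1)(d-t)-o(1)}$ space, which resolves an open problem of [4].

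## 1 Introduction

How much memory does it take to store $n$ triangles in $\mathbb R^3$ so that those crossed by a query line can be listed within a given time? This is the reporting counterpart of ray shooting. The best known trade-off for it has an unusual shape: on a logarithmic scale, it bends at query time $\sqrt n$. We show that the bend belongs to the problem itself, and we find the corresponding curves in higher dimensions.

### 1.1 Background and Previous Results

Throughout, a data structure uses $S=S(n)$ space and answers a query with $k$ outputs in $Q+O(k)$ time, where $Q=Q(n)\ge 2$. The dimension $d$ is constant. We omit $n^\varepsilon$ factors in this subsection.

For simplex range reporting, the right trade-off is $S=(n/Q)^d$. The lower bound is due to Chazelle and Rosenberg [10] and was sharpened by Afshani [1]. Intersection searching can be reduced to semialgebraic range searching [6, 16] in a parameter space. This gives $S=(n/Q)^4$ for lines and triangles in $\mathbb R^3$, and $S=(n/Q)^6$ for triangles in $\mathbb R^4$ (see [12, 13]).

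Ezra and Sharir did better by partitioning the ambient space. They obtained $S=\max\{n^4/Q^5,\ n^{5/2}/Q^2\}$ for ray shooting among triangles in $\mathbb R^3$ [12], and $S=\max\{n^6/Q^8,\ n^{7/2}/Q^3\}$ for segments against tetrahedra in $\mathbb R^4$ [13]. Agarwal et al. [5] extended the approach to flat semialgebraic objects. Ezra and Sharir [12] asked whether their curve can be improved, ideally to $(n/Q)^3$.

The work closest to ours is that of Afshani and Cheng [4], which builds on [2, 3]. They ruled out the curve $(n/Q)^3$ by proving the bounds in Table 1. Those bounds are tight for $Q=n^{o(1)}$ but decay quickly. In $\mathbb R^3$, for instance, the bound is trivial once $Q\ge n^{1/21}$. They left open the case of objects of general dimensions $t$ and $d-t$.

### 1.2 Our Results

Let $1\le t\le d-2$. The queries are $t$-flats in $\mathbb R^d$. The inputs are $(d-t)$-simplices or $(d-t)$-dimensional *hyperslabs*, that is, sets swept by a $(d-t-1)$-flat translated along a segment. Put
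$$a=t+1,\qquad b=d-t,\qquad \mu=\min\{a,b\},\qquad M=\max\{a,b\},$$
$$\Phi(n,Q)=\max\left\{\frac{n^{ab}}{Q^{ab+M-1}},\ \ \frac{n^d}{Q^d},\ \ \frac{n^{\mu+1-1/M}}{Q^{\mu}}\right\}.$$
Our main result (Theorem 12) is the pointer machine lower bound
$$S(n)=\Omega\left(\Phi(n,Q)\big/2^{O(\sqrt{\log Q})}\right).$$
The first term of $\Phi$ dominates for $Q\le n^{1-1/\mu}$ and the third for $Q\ge n^{1-1/M}$. These two terms are new, while the middle one is the familiar bound for simplex range reporting.

| Queries / inputs | Lower bound in [4] | This paper (tight) |
|---|---|---|
| lines / triangles in $\mathbb R^3$ | $n^4/Q^{63}$ | $\max\{n^4/Q^5,\ n^{5/2}/Q^2\}$ |
| lines / hyperslabs in $\mathbb R^d$ | $n^{2d-2}/Q^{4(3d-1)(d-1)-1}$ | $\max\{n^{2d-2}/Q^{3d-4},\ n^d/Q^d,\ n^{3-1/(d-1)}/Q^2\}$ |
| triangles / triangles in $\mathbb R^4$ | $n^6/Q^{125}$ | $\max\{n^6/Q^8,\ n^4/Q^4,\ n^{8/3}/Q^2\}$ |

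*Table 1. Space bounds, up to $n^\varepsilon$ factors.*

Our second result (Theorem 18) is a matching upper bound for $t=1$, for $t=d-2$, and for triangle queries in $\mathbb R^4$. Hence no exponent in the last column can be improved. The upper bound is proved in the same model as the lower bound, which charges only for the memory cells visited. We make no claim about its preprocessing time or arithmetic cost.

In particular, for line queries the curve $S=(n/Q)^d$ is attainable exactly when $n^{1/2}\le Q\le n^{1-1/(d-1)}$. In $\mathbb R^3$, this range is the single point found by Ezra and Sharir.

### 1.3 Technical Contributions

The proof in [4] places the queries on a grid and bounds the overlap of every *two* query ranges. The grid must then be coarse enough for the worst direction in the parameter space, and this loss is paid in every direction.

We instead consider an arbitrary set $E$ of inputs and an arbitrary set $F$ of queries that all meet one another, and we prove that $E$ and $F$ cannot both have large volume. A compression argument turns any such inequality into a space lower bound (Theorem 1).

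To prove the inequalities we borrow a method from harmonic analysis, which Gressman [14] developed for Radon-like operators following Christ [11]. It reduces the task to a lower bound on a determinant of gradients. In suitable coordinates our gradients are rank-one matrices, whatever $t$ is. Section 3 proves the determinant bound needed for such matrices.

The upper bound builds on the partitioning scheme of [12]. We run that scheme in both the primal and the dual space, which is what produces the middle part of the curve.

## 2 Preliminaries

We write $\mathrm{Vol}$ for Lebesgue measure and $Z(f)$ for the real zero set of a polynomial $f$. Logarithms are binary.

### 2.1 A Lower Bound Framework in the Pointer Machine

We use the model of [4, 9, 10]. A data structure is a rooted directed graph of outdegree at most two, and each node holds at most one input object. Its space is its number of nodes. A query follows pointers from the root until it has seen every object it must report. Its time is the number of nodes it visits.

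Let $\mathcal X$ and $\mathcal Y$ be closed boxes, with volume rescaled so that each has volume 1. Let $g$ be a quotient of two polynomials whose denominator has no zero on $\mathcal X\times\mathcal Y$. Compact sets $E\subseteq\mathcal X$ and $F\subseteq\mathcal Y$ form a *$\delta$-block* if $|g|\le\delta$ on $E\times F$.

**Theorem 1.** *There are constants $L$ and $K_0$, depending only on $g,\mathcal X,\mathcal Y$, with the following property. Consider the problem in which the input is a set of $n$ points of $\mathcal X$, and a query $y\in\mathcal Y$ asks for the inputs $x$ with $|g(x,y)|\le w$. Suppose it can be solved with $S$ space and $Q+O(k)$ query time. Let $K\ge\max\{Q,K_0\}$, $\psi=2^{\sqrt{\log K}}$ and $\phi>0$, and assume that*

1. *$\mathrm{Vol}\{x:|g(x,y)|\le w\}=K/n$ for every $y\in\mathcal Y$;*
2. *every $Lw$-block $(E,F)$ with $\mathrm{Vol}(E)>1/(n\psi)$ has $\mathrm{Vol}(F)\le\phi$.*

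*Then $S\ge K/\big(\phi\,2^{O(\sqrt{\log K})}\big)$.*

The proof is in Appendix A. Its counting step goes back to [9, 10]. The use of query volumes and the form of the loss factor follow Afshani [1].

### 2.2 Geometric Lemmas

The first lemma is the classical maximum determinant argument behind Auerbach bases.

**Lemma 2.** *Let $U\subset\mathbb R^m$ be compact and nonempty.*

*(i) The span of $U$ has a basis, chosen from $U$, in which every element of $U$ has all its coordinates in $[-1,1]$.*

*(ii) For every $u_0\in\mathbb R^m$ there are $u_1,\dots,u_m\in U$ with $|\det(u_1-u_0,\dots,u_m-u_0)|\ge2^{-m}\,\mathrm{Vol}(U)$.*

*Proof.* For (i), choose a basis from $U$ that maximizes the absolute determinant within the span, and apply Cramer's rule. For (ii), we may assume $\mathrm{Vol}(U)>0$. Then (i), applied to $U-u_0$, places that set in a parallelepiped of volume $2^m|\det(u_1-u_0,\dots,u_m-u_0)|$. ∎

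The second lemma compares a maximum determinant with an average one. It is due to Gressman [14, Lemma 1 and Theorem 2]. Appendix B recalls the proof.

**Lemma 3.** *Let $E$ be a compact set of positive volume and let $G:E\to\mathbb R^m$ be continuous. Assume that no nonzero linear functional vanishes at $G(x)$ for almost all $x\in E$. Then there is a compact $E'\subseteq E$ with $\mathrm{Vol}(E')\ge\mathrm{Vol}(E)/2$ such that*
$$\max_{x_1,\dots,x_m\in E'}|\det(G(x_1),\dots,G(x_m))|\le(2m)^m\ \mathbb E\,|\det(G(X_1),\dots,G(X_m))|,$$
*where $X_1,\dots,X_m$ are independent and uniform in $E$.*

### 2.3 Algebra Preliminaries

**Lemma 4.** *Let $F\subset\mathbb R^m$ be compact. Let $\Psi=(\Psi_1,\dots,\Psi_m)$ consist of quotients of polynomials of constant degree whose denominators have no zero on $F$. If every $|\Psi_i|\le\delta$ on $F$, then $\int_F|\det D\Psi|=O(\delta^m)$.*

*Proof.* By the area formula, the integral equals the integral over $z\in[-\delta,\delta]^m$ of the number of $y\in F$ with $\Psi(y)=z$ and $\det D\Psi(y)\neq0$. After clearing denominators, each such $y$ is a nonsingular solution of $m$ polynomial equations. By Bézout's theorem there are $O(1)$ of them. ∎

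The next two results are needed only for the upper bound. A *variety* will be a flat or the zero set of a nonzero polynomial of constant degree. We regard the latter as having codimension one. The *cells* of $f$ are the connected components of $\mathbb R^m\setminus Z(f)$.

**Theorem 5** ([15]; [17, Theorem A.2]). *For any $n$ varieties of dimension $i$ in $\mathbb R^m$ and any $D\ge1$, there is a nonzero polynomial of degree at most $D$ each of whose cells meets $O(n/D^{m-i})$ of the varieties. Any nonzero polynomial of degree at most $D$ has $O(D^m)$ cells, and a variety of dimension $j$ meets $O(D^j)$ of them.*

Repeated varieties are allowed: translate the copies slightly and take a limit of the normalized polynomials.

**Theorem 6** (see [7, Chapter 5]). *(i) Let $f$ have constant degree. Every closed cube in $\mathbb R^m$ is the image of a simplicial complex of constant size under a homeomorphism with the following property. The image of each open simplex is semialgebraic of constant complexity, and it is contained in $Z(f)$ or disjoint from it.*

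*(ii) Given $O(1)$ semialgebraic sets of constant complexity in $\mathbb R^m\times\mathbb R^m$, a cylindrical algebraic decomposition partitions the space into $O(1)$ semialgebraic parts of constant complexity. Each given set is a union of parts. The fiber of a part over any point of the first factor is connected or empty.*

## 3 A Determinant Lemma

For $u\in\mathbb R^{a-1}$ and $\nu\in\mathbb R^{b-1}$, let $J(u,\nu)=(1,u)\otimes(1,\nu)\in\mathbb R^{ab}$. Its coordinates are $1$, the $u_i$, the $\nu_j$, and the products $u_i\nu_j$. We show that a large set of pairs $(u,\nu)$ always yields a large determinant.

**Lemma 7.** *Let $U\subseteq[-1,1]^{a-1}\times[-1,1]^{b-1}$ be compact and of positive volume. Let $D$ be the largest absolute determinant of $ab$ vectors from $J(U)$. Then $D=\Omega(\mathrm{Vol}(U)^M)$.*

*Proof.* By symmetry assume $a\le b=M$. Let $f(u)$ be the volume of the fiber $\{\nu:(u,\nu)\in U\}$. Since $U$ is compact, $f$ is upper semicontinuous. It therefore attains its maximum $\Lambda\le2^{b-1}$ at some point $u_1$, and $U_\lambda=\{u:f(u)\ge\lambda\}$ is compact for $0<\lambda\le\Lambda$.

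Fix such a $\lambda$. By Lemma 2(ii), there are $u_2,\dots,u_a\in U_\lambda$ such that the matrix $R$ with columns $(1,u_1),\dots,(1,u_a)$ has $|\det R|=\Omega(\mathrm{Vol}(U_\lambda))$. By the same lemma, the fiber over $u_i$ contains points $\nu_{i1},\dots,\nu_{ib}$ such that the matrix $V_i$ with columns $(1,\nu_{i1}),\dots,(1,\nu_{ib})$ has $|\det V_i|=\Omega(f(u_i))$.

The matrix with columns $J(u_i,\nu_{ij})$ equals $(R\otimes I_b)\cdot\mathrm{diag}(V_1,\dots,V_a)$. Hence
$$D\ge|\det R|^b\prod_{i=1}^a|\det V_i|=\Omega\big(\mathrm{Vol}(U_\lambda)^b\,\Lambda\,\lambda^{a-1}\big).$$
We solve for $\mathrm{Vol}(U_\lambda)$ and integrate, using $(a-1)/b<1$:
$$\mathrm{Vol}(U)=\int_0^\Lambda\mathrm{Vol}(U_\lambda)\,d\lambda=O\left((D/\Lambda)^{1/b}\int_0^\Lambda\lambda^{-(a-1)/b}\,d\lambda\right)=O\big(D^{1/b}\Lambda^{1-a/b}\big)=O\big(D^{1/b}\big).\qquad∎$$

## 4 Lower Bounds for Flat Intersection Reporting

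### 4.1 Construction of Inputs and Queries

Write the points of $\mathbb R^d$ as $(u,v,z)\in\mathbb R^{a-1}\times\mathbb R^{b-1}\times\mathbb R$. A query $y=(A,p,\xi,\alpha)$ is the $t$-flat
$$v=Au+p,\qquad z=\xi\cdot u+\alpha.$$
An input $x=(B,q,\eta,\gamma)$ is the $(d-t)$-dimensional hyperslab
$$u=Bv+q,\qquad |z-\eta\cdot v-\gamma|\le w.$$
Here $A$ and $B$ are matrices, $p,q,\xi,\eta$ are vectors, and $\alpha,\gamma$ are scalars. Each of $x$ and $y$ has $ab$ coordinates. We let $\gamma$ range over $[-1,1]$ and every other coordinate over $[-\frac1{2d},\frac1{2d}]$. This defines the boxes $\mathcal X$ and $\mathcal Y$.

The operator norms of $A,B$ and the lengths of $p,q,\xi,\eta$ are at most $1/4$. Thus $\det(I-AB)=\det(I-BA)=\Theta(1)$, and the two equations in $u$ and $v$ have the unique solution
$$u=(I-BA)^{-1}(q+Bp),\qquad v=(I-AB)^{-1}(p+Aq).\tag{1}$$
It satisfies $|u|,|v|\le1/3$. From now on $u$ and $v$ denote these functions of $(x,y)$. The query meets the input if and only if $|g(x,y)|\le w$, where
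$$g(x,y)=\alpha-\gamma+\xi\cdot u-\eta\cdot v.\tag{2}$$
This is a rational function with denominator $\det(I-AB)$, so the framework applies.

**Observation 8.** *If $w\le1/2$, then $\mathrm{Vol}\{x:|g(x,y)|\le w\}=w$ for every $y$.*

*Proof.* We have $|\alpha+\xi\cdot u-\eta\cdot v|\le1/3$. So once the other coordinates of $x$ are fixed, the admissible values of $\gamma$ form an interval of length $2w$ inside $[-1,1]$. ∎

Define $\nu=(I-AB)^{-\mathsf T}(B^{\mathsf T}\xi-\eta)$, and note that $|\nu|\le1/3$.

**Observation 9.** *Up to a fixed ordering of the coordinates, $\nabla_y\,g=J(u,\nu)$. Moreover, for every $y$, every $\delta>0$ and every Borel set $U$,*
$$\mathrm{Vol}\{x:|g(x,y)|\le\delta,\ (u,\nu)\in U\}=O(\delta\,\mathrm{Vol}(U)).\tag{3}$$

*Proof.* Differentiate with $x$ fixed. From $du=B\,dv$ and $dv=A\,du+(dA)u+dp$, we get $dv=(I-AB)^{-1}((dA)u+dp)$. Therefore
$$dg=d\alpha+u\cdot d\xi+(B^{\mathsf T}\xi-\eta)\cdot dv=d\alpha+u\cdot d\xi+\nu\cdot dp+\nu\cdot(dA)u,$$
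which is the first claim.

For the second, fix $y$ and $B$. The map $(q,\eta)\mapsto(u,\nu)$ is affine, and its determinant has absolute value $\Theta(1)$. For each $(q,\eta)$, the condition $|g|\le\delta$ confines $\gamma$ to an interval of length $2\delta$. Integrating over $B$ gives (3). ∎

### 4.2 The Volume of a Block

**Lemma 10.** *Every $\delta$-block $(E,F)$ satisfies*
$$\mathrm{Vol}(E)^M\,\mathrm{Vol}(F)=O(\delta^{ab+M})\qquad\text{and}\qquad\mathrm{Vol}(E)\,\mathrm{Vol}(F)^M=O(\delta^{ab+M}).$$

*Proof.* Assume that both volumes are positive. Fix $y\in F$ and let $G(x)=\nabla_y\,g(x,y)$. A nonzero linear functional of $J(u,\nu)$ is a nonzero polynomial in $(u,\nu)$. By (3), it vanishes only for a null set of $x\in E$. So Lemma 3 applies and gives a set $E'$.

Let $U$ be the image of $E'$ under $x\mapsto(u,\nu)$. It is compact, and (3) shows that $\mathrm{Vol}(U)=\Omega(\mathrm{Vol}(E)/\delta)$. Lemmas 3 and 7 now give
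$$\mathbb E\,\big|\det\big(\nabla_y\,g(X_1,y),\dots,\nabla_y\,g(X_{ab},y)\big)\big|=\Omega\big((\mathrm{Vol}(E)/\delta)^M\big)\tag{4}$$
for every $y\in F$, where the $X_i$ are independent and uniform in $E$.

For fixed $X_1,\dots,X_{ab}\in E$, the determinant in (4) is the Jacobian of $y\mapsto(g(X_1,y),\dots,g(X_{ab},y))$. This map sends $F$ into $[-\delta,\delta]^{ab}$. By Lemma 4 and Fubini's theorem, the integral over $F$ of the left side of (4) is $O(\delta^{ab})$. This proves the first inequality.

Now exchange $(A,p,\xi,\alpha)$ with $(B,q,\eta,\gamma)$, $u$ with $v$, and $a$ with $b$. This preserves (1) and changes the sign of (2). The ranges of $\alpha$ and $\gamma$ affect only the constants in the argument above, so the second inequality follows. ∎

**Lemma 11.** *Every $\delta$-block $(E,F)$ satisfies $\mathrm{Vol}(E)\,\mathrm{Vol}(F)=O(\delta^{d+1})$.*

*Proof.* Fix $A$ and $B$ for which the slices $E_B$ and $F_A$ are nonempty. Let $\bar E,\bar F\subset\mathbb R^{d-1}$ be their projections to the coordinates $\bar x=(q,\eta)$ and $\bar y=(\xi,p)$. By (1) and (2), $g$ is the sum of a function of $x$, a function of $y$, and the bilinear form
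$$H(\bar x,\bar y)=\xi\cdot(I-BA)^{-1}q-\eta\cdot(I-AB)^{-1}p.$$
The determinant of $H$ has absolute value $\Theta(1)$.

Choose $\bar x_0,\dots,\bar x_{d-1}\in\bar E$ and $\bar y_0,\dots,\bar y_{d-1}\in\bar F$ as in Lemma 2(ii). Each number $H(\bar x_i-\bar x_0,\bar y_j-\bar y_0)$ is an alternating sum of four values of $g$ on $E\times F$, so its absolute value is at most $4\delta$. Taking the determinant of this $(d-1)\times(d-1)$ matrix gives $\mathrm{Vol}(\bar E)\,\mathrm{Vol}(\bar F)=O(\delta^{d-1})$.

The fibers of both projections have length at most $2\delta$. Hence $\mathrm{Vol}(E_B)\,\mathrm{Vol}(F_A)=O(\delta^{d+1})$, and we integrate over $A$ and $B$. ∎

### 4.3 Using the Framework

Set $K=\max\{Q,K_0\}$ and $w=K/n$. If $w>1/2$, then $\Phi(n,Q)=O(n)$ and the trivial bound $S\ge n$ suffices. Otherwise, Observation 8 gives Condition 1 of Theorem 1.

Apply Lemmas 10 and 11 with $\delta=Lw$, noting that $ab=\mu M$. They give Condition 2 with
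$$\phi=O\Big(\min\big\{w^{ab+M}(n\psi)^M,\ \ w^{d+1}n\psi,\ \ w^{\mu+1}(n\psi)^{1/M}\big\}\Big).$$
Substituting $w=K/n$ yields $K/\phi=\Omega(\Phi(n,K)/\psi^M)$, term by term. Since $K=\Theta(Q)$, Theorem 1 gives the claimed bound for hyperslabs.

It remains to pass to simplices. All intersections occur at points with $|u|,|v|\le1/3$. We may therefore clip each hyperslab to $v\in[-1,1]^{b-1}$ and cut the resulting parallelepiped into $b!$ simplices. In a data structure for these simplices, replace each stored simplex by its hyperslab. The result solves the hyperslab problem, and $n$ and $k$ change only by constant factors. Similarly, each query flat can be replaced by a $t$-simplex that contains its part with $|u|\le 1$. We have proved the following.

**Theorem 12.** *Let $1\le t\le d-2$. Suppose a pointer machine data structure stores $n$ hyperslabs, or $n$ simplices, of dimension $d-t$ in $\mathbb R^d$, and reports those met by a query $t$-flat in $Q(n)+O(k)$ time. Then its worst-case space is*
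$$S(n)=\Omega\left(\frac{\Phi(n,Q(n))}{2^{O(\sqrt{\log Q(n)})}}\right).$$
*The same holds when the queries are $t$-simplices.*

The bounds in Table 1 are the cases $(a,b)=(2,2)$, $(2,d-1)$ and $(3,2)$. The first and third terms of $\Phi$ also give the two extremes for every $t$.

**Corollary 13.** *If $Q(n)=n^{o(1)}$, then $S(n)\ge n^{(t+1)(d-t)-o(1)}$. If $S(n)=n^{1+o(1)}$, then $Q(n)\ge n^{1-\frac1{(t+1)(d-t)}-o(1)}$.*

## 5 Matching Upper Bounds

Write $\Phi(n,n^\kappa)=n^\sigma$. As $\kappa$ runs from $0$ to $1-\frac1{ab}$, the point $(\sigma,\kappa)$ traces the polygonal chain $\Gamma$ with vertices
$$(ab,\,0),\qquad\Big(\frac d\mu,\,1-\frac1\mu\Big),\qquad\Big(\frac dM,\,1-\frac1M\Big),\qquad\Big(1,\,1-\frac1{ab}\Big).$$
For $\mu=2$, we give a partitioning rule for each vertex. Interleaving two rules then gives the edges.

### 5.1 Colorings and Partition Trees

Let $P$ be a set of $n$ inputs and $W$ a finite set of queries. A *coloring* is a function $\chi$ on $P\times W$. A *decomposition* of $\chi$ consists of a family $\mathcal C$ of nonempty subsets of $P$ and, for each $y\in W$, a partition $\mathcal C(y)\subseteq\mathcal C$ of $P$ into sets on which $\chi(\cdot,y)$ is constant.

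Consider a class of colorings that is closed under restricting $P$ and $W$. We say that the class, or a member of it, has *type* $(\sigma,\kappa)$ if for every $\varepsilon>0$ each member has a decomposition with
$$\sum_{C\in\mathcal C}|C|^\sigma=O(n^{\sigma+\varepsilon}),\qquad\sum_{C\in\mathcal C(y)}|C|^\kappa=O(n^{\kappa+\varepsilon})\quad\text{for all }y\in W.\tag{5}$$
The constants may depend only on $\varepsilon$ and the class. Two facts follow from $|C|\le n$.

- A type remains valid if $\sigma$ or $\kappa$ is increased.
- A coloring determined by $O(1)$ colorings of type $(\sigma,\kappa)$ has that type. To see this, decompose the first coloring, decompose the second on each resulting set, and so on.

A *label* is a function of $x$ alone, or of $y$ alone, that takes $O(1)$ values. Labels have type $(1,0)$.

A coloring is *$m$-simple* if it is determined by $O(1)$ signs of the form $\operatorname{sign}F(x',y')$. Here $F$ is a polynomial of constant degree, and $x',y'\in\mathbb R^m$ are points assigned arbitrarily to $x$ and $y$. Each sign may use its own assignment. Labels are $m$-simple.

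A finite collection of points or matrices is *generic* if all their coordinates are algebraically independent over $\mathbb Q$. A nonzero polynomial of constant degree vanishes at only $O(1)$ points of a generic collection, since the square interpolation matrix of such points is nonsingular.

**Rules.** An *$(m,j)$-rule* assigns to each input $x$ a variety $V_x\subset\mathbb R^m$ of dimension $m-1-j$, to each query $y$ a variety $V_y\subset\mathbb R^m$ of dimension $j$, and to each pair $(x,y)$ a *witness* point in $\mathbb R^m$. Its *exponents* are $\big(\frac m{j+1},\frac j{j+1}\big)$.

**The tree.** Take two rules, and let $(\sigma,\kappa)$ be the convex combination of their exponents with weights $\theta$ and $1-\theta$. Fix a large constant $r$. We build a tree in which, for every $i$, exactly $\lfloor\theta i\rfloor$ of the first $i$ levels use the first rule and the others use the second.

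Each node $v$ has sets $P_v$ and $W_v$, which are $P$ and $W$ at the root. If $v$ uses an $(m,j)$-rule, Theorem 5 gives a polynomial $f_v$ of degree $O(r^{1/(j+1)})$ each of whose cells meets $V_x$ for at most $|P_v|/r$ inputs $x\in P_v$. Each cell that meets some such $V_x$ yields a child. The child receives the inputs and queries of $v$ whose varieties meet that cell.

Every pair $(x,y)$ travels down from the root. If its witness at $v$ lies in a cell met by both $V_x$ and $V_y$, the pair *moves* to the corresponding child. Otherwise it *stops* at $v$.

**Lemma 14.** *Suppose that, for every fixed $r$, the pairs stopping at each node $v$ can be divided into $O(\log^2n)$ groups with the following property. For each group, the coloring of $P_v\times W_v$ that equals $\chi$ on the group and is blank elsewhere has type $(\sigma,\kappa)$, uniformly over nodes and groups. Then $\chi$ has type $(\sigma,\kappa)$.*

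*Proof.* Let $\mathcal C$ be the union of the families of all groups. Let $\mathcal C(y)$ consist of the non-blank parts for $y$, over all groups at all nodes with $y\in W_v$. This is a partition of $P$, because every pair stops exactly once.

A node at depth $i$ has $|P_v|\le n/r^i$, so the depth is $O(\log n)$. By Theorem 5, there are $O(c^ir^{\sigma i})$ nodes at depth $i$, and $O(c^ir^{\kappa i})$ of them have $y\in W_v$. The constant $c$ does not depend on $r$, so we can choose $r$ with $r^\varepsilon\ge c$. The first sum in (5) is then
$$O(\log^2n)\sum_i c^ir^{\sigma i}(n/r^i)^{\sigma+\varepsilon}=O(n^{\sigma+\varepsilon}\log^3n).$$
The second sum is bounded in the same way, and $\varepsilon$ is arbitrary. ∎

Suppose that $P,W\subset\mathbb R^m$ are generic and $\chi=\operatorname{sign}F$, where $F$ has constant degree and no zero on $P\times W$. Then there are two *parameter rules*. The first has $V_x=Z(F(x,\cdot))$, $V_y=\{y\}$ and witness $y$, and its exponents are $(m,0)$. The second exchanges the roles of $x$ and $y$, and its exponents are $(1,1-1/m)$.

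**Observation 15.** *Let $v$ use a parameter rule. A pair that reaches $v$ moves to a child $v'$ exactly when it belongs to $P_{v'}\times W_{v'}$. Labels determine whether it stops at $v$, and its color if it does.*

*Proof.* Consider the first rule; the second is symmetric. The first claim holds because $V_y$ consists of the witness. For the second, label $y$ by its cell, or by its identity if it is one of the $O(1)$ queries on $Z(f_v)$. Label $x$ by the set of cells that $V_x$ meets, the constant sign of $F(x,\cdot)$ on every other cell, and the signs at those $O(1)$ queries. ∎

This gives the standard trade-off for semialgebraic searching (cf. [5, 13]) in the form we need.

**Lemma 16.** *The $m$-simple colorings have type $(\sigma,\kappa)$ whenever $\kappa\ge0$ and $\sigma\ge\max\{1,m(1-\kappa)\}$.*

*Proof.* It suffices to treat one predicate $F>0$ and a point $(\sigma,\kappa)$ on the segment from $(m,0)$ to $(1,1-1/m)$. Since $P\times W$ is finite, subtracting a tiny positive constant from $F$ removes its zeros there without changing the predicate. A tiny perturbation then makes the points generic. Now apply Lemma 14 to the two parameter rules, with one group per node. Its hypothesis holds by Observation 15. ∎

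### 5.2 Orientation Tests

**Lemma 17.** *Let $\min\{a,b\}=2$. If the inputs are $(d+1)\times b$ matrices and the queries are $(d+1)\times a$ matrices, then $\chi(x,y)=\operatorname{sign}\det[x\,|\,y]$ has type $(\sigma,\kappa)$ for every $(\sigma,\kappa)\in\Gamma$.*

*Proof.* **Step 1: removing degeneracies.** Enclose every entry of every matrix in a tiny interval, with all endpoints algebraically independent. Choosing the lower or upper endpoint at each position of $[x\,|\,y]$ gives $O(1)$ generic instances, in which no determinant vanishes.

A nonzero determinant keeps its sign in all these instances. A zero determinant is a convex combination of its perturbed values, because the determinant is affine in each entry. Its perturbed values therefore take both signs. So the generic instances determine $\chi$, and we may assume that the instance is generic. Further tiny perturbations now leave $\chi$ unchanged, and we use them to make each representation below generic.

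**Step 2: four rules.** Column operations bring the matrices to the forms $x=\binom{I_b}{X}$ and $y=\binom{Y}{I_a}$. The resulting sign changes are labels. So we may assume
$$\chi=\operatorname{sign}\det(I_a-XY)=\operatorname{sign}\det(I_b-X^{\mathsf T}Y^{\mathsf T}).\tag{6}$$
The matrices $X$ and $Y$ have $ab$ entries each. Thus the parameter rules give the two end vertices of $\Gamma$.

Read as homogeneous coordinates, the columns of $x$ span a $(b-1)$-flat $V_x$ in $\mathbb R^d$, and those of $y$ span an $(a-1)$-flat $V_y$. With the witness defined below, this is a $(d,a-1)$-rule, with exponents $(d/a,1-1/a)$. By (6), the transposes $X^{\mathsf T}$ and $Y^{\mathsf T}$ represent the same coloring with $a$ and $b$ exchanged. In the same way they give a rule with exponents $(d/b,1-1/b)$. These two *geometric rules* give the inner vertices of $\Gamma$.

In a geometric rule, one member of each pair is a line $\ell$ and the other is a $(d-2)$-flat $\pi$. It will not matter which of them is the query. As a function of the two columns $e,e'$ of $\ell$, the determinant has the form $h_1(e)h_2(e')-h_2(e)h_1(e')$, where $h_1$ and $h_2$ depend only on the matrix of $\pi$. Viewed as affine functions on $\mathbb R^d$, they satisfy $\pi=\{h_1=h_2=0\}$.

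Since $\pi$ avoids the origin, we can arrange that $h_1(0)=1$ and $h_2(0)=0$. Each function then has $d$ parameters. By adding a multiple of $h_2$ to $h_1$, we also ensure that the hyperplane $Z(h_1)$ is parallel to none of the finitely many lines. The witness of the pair is the point $\omega=\ell\cap Z(h_1)$. For a suitably scaled direction vector $\vec\ell$ of $\ell$, the determinant equals
$$(\nabla h_1\cdot\vec\ell\,)\;h_2(\omega).\tag{7}$$
The sign of the first factor is $d$-simple. We will also use the following fact.

> (∗) If $e$ is a point of $\ell$ chosen independently of $\pi$, then the position of $\omega$ relative to $e$ along $\ell$ is $d$-simple.

Indeed, this position is determined by the signs of $h_1(e)$ and $\nabla h_1\cdot\vec\ell$.

Build the tree for two rules whose exponents have $(\sigma,\kappa)$ as a convex combination. Every point of $\Gamma$ satisfies $\sigma\ge\max\{1,d(1-\kappa)\}$. By Lemmas 14 and 16, it suffices to find groups whose colorings are $d$-simple.

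**Step 3: the pairs that reach a node.** Consider a node $v$. For each geometric rule in use, intersect the cells chosen under that rule along the path to $v$. A pair in $P_v\times W_v$ reaches $v$ exactly when each of its geometric witnesses lies in the corresponding intersection.

A line meets one cell in $O(1)$ intervals, so it meets the intersection in $O(\log n)$ intervals. Number these along the line. Group the pairs that reach $v$ by the numbers of the intervals containing their at most two geometric witnesses. There are $O(\log^2n)$ groups, and membership in each is $d$-simple by (∗).

It remains to show that $d$-simple information determines whether such a pair stops at $v$, and its color if it does. For a parameter rule this is Observation 15.

**Step 4: stopping under a geometric rule.** Take a cube containing all witnesses, and triangulate it for $f_v$ by Theorem 6(i). Call the images of the open simplices *faces*. Within the cube, the faces cut each line into $O(1)$ pieces, each a point or an open segment. By (∗), the index of the piece containing $\omega$ is $d$-simple. Hence so is the face $\Delta$ containing $\omega$.

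The pair stops exactly when $\Delta\subseteq Z(f_v)$ or $\pi$ misses the cell containing $\Delta$. This is determined by $\Delta$ and a label of $\pi$. Suppose that the pair stops. By (7), we need only the sign of $h_2(\omega)$. There are three cases.

*The piece is a point $e$.* Then $\omega=e$, and $\operatorname{sign}h_2(e)$ is $d$-simple.

*The piece is a segment in $Z(f_v)$.* Then $\ell\subseteq Z(f_v)$. By genericity there are $O(1)$ such lines, so labels determine the color.

*The piece is a segment $e_0e_1$ in a cell that $\pi$ misses.* In this case $\pi\cap\Delta=\emptyset$. The idea of decomposing a product space here comes from [5]. Apply Theorem 6(ii) in the space of pairs $(h_1,e)\in\mathbb R^d\times\mathbb R^d$ to the sets $\{(h_1,e):e\in\overline\Delta,\ h_1(e)\ne0\}$, one for each face $\Delta$. The parts containing $(h_1,e_0)$ and $(h_1,e_1)$ are $d$-simple functions of the pair. We claim that, for fixed $\pi$, the face $\Delta$ and these two parts determine the sign of $h_2(\omega)$. The table of these signs is then a label of $\pi$, which finishes the proof.

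To prove the claim, let $e_0'e_1'$ be another such segment, with witness $\omega'$, the same face and the same two parts. The fibers of the parts are connected semialgebraic sets. So for $i=0,1$, a path in $\overline\Delta\setminus Z(h_1)$ joins $e_i$ to $e_i'$. The two paths and the two segments form a loop in $\overline\Delta\setminus\pi$.

The image of this loop under $(h_1,h_2)$ avoids the origin and crosses the axis $h_1=0$ exactly twice, at heights $h_2(\omega)$ and $h_2(\omega')$. If these had opposite signs, the image would have winding number $\pm1$ about the origin. However, $\overline\Delta\setminus\pi$ is homeomorphic to a set lying between an open simplex and its closure. Such a set is star-shaped, so the loop is contractible in it and the winding number is $0$. ∎

### 5.3 The Data Structure

Represent each input as the slice, at last coordinate 1, of a cone in $\mathbb R^{d+1}$. The cone has $O(1)$ generators, each with last coordinate 0 or 1. Represent a query flat by a matrix $y$ with $a$ independent columns.

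The flat meets the input exactly when the images of the generators in $\mathbb R^{d+1}/\mathrm{span}(y)$ have a nonnegative linear dependence that is positive on some generator with last coordinate 1. Append the standard basis vectors, so that the images span the quotient. The sign patterns of the dependences of a spanning vector configuration are determined by the signs of its maximal minors [8, Chapter 3]. Thus intersection is determined by labels and $O(1)$ orientation tests of the form in Lemma 17, even in degenerate position.

For two triangles in $\mathbb R^4$, apply the same fact to their six homogenized vertices together with the standard basis of $\mathbb R^5$. A maximal minor uses at most three vertices of each triangle. By assigning its basis vectors to one side or the other, we make it an orientation test with $(a,b)=(2,3)$ or $(3,2)$. Both have the same chain $\Gamma$.

So when $\mu=2$, the intersection relation has every type $(\sigma,\kappa)\in\Gamma$. Let $W$ contain one query for each possible output set, and take a decomposition satisfying (5). Store each $C\in\mathcal C$ as a linked list, and attach the lists to the leaves of a balanced binary tree.

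Since $\sigma\ge1$, the space is $O(n^{\sigma+\varepsilon})$. The output of a query is a disjoint union of $O(n^{\kappa+\varepsilon})$ lists, and each list is reached in $O(\log n)$ steps. This gives our second result.

**Theorem 18.** *Let $t\in\{1,d-2\}$, and fix $0\le\kappa\le1-\frac1{ab}$ and $\varepsilon>0$. In the model of Section 2.1, any $n$ hyperslabs or simplices of dimension $d-t$ in $\mathbb R^d$ can be stored in $O(n^\varepsilon\,\Phi(n,n^\kappa))$ space so that those met by a query $t$-flat are reported in $O(n^{\kappa+\varepsilon}+k)$ time. The same holds for triangle queries among triangles in $\mathbb R^4$.*

## 6 Conclusion and Open Problems

Theorems 12 and 18 determine the pointer machine trade-off, up to $n^\varepsilon$ factors, for both problems studied in [4]. Theorem 12 also extends the lower bound to all $1\le t\le d-2$.

For $2\le t\le d-3$, we know the bound to be tight only at its two ends, where it meets the upper bound $(n/Q)^{ab}$ given by the parameter rules. We expect $\Phi$ to be correct in between as well, but Lemma 17 needs one of the two flats to be a line. It also remains to implement Theorem 18 on a real RAM, where it would improve the trade-offs of [13]. Finally, our lower bounds rely on the $O(k)$ output term, so they do not apply to emptiness queries or to ray shooting itself.

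## Appendix A. Proof of Theorem 1

Write $g=g_1/g_0$, where $0<m_0\le|g_0|\le m_1$ on $\mathcal X\times\mathcal Y$. Let $\hat x\in\mathbb R^N$ list the monomials in $x$ that occur in $g_1$, so that $g_1(x,y)$ is linear in $\hat x$. Set $L=Nm_1/m_0$. For a finite set $T\subset\mathcal X$, define
$$F(T)=\{y\in\mathcal Y:|g(x,y)|\le w\ \text{ for all }x\in T\},$$
$$E(T)=\{x\in\mathcal X:|g(x,y)|\le Lw\ \text{ for all }y\in F(T)\}.$$
These sets form an $Lw$-block. Call $T$ *heavy* if $\mathrm{Vol}(F(T))>\phi$. By Condition 2, a heavy set has $\mathrm{Vol}(E(T))\le1/(n\psi)$.

**Compression.** Let $|T|\ge N$. By Lemma 2(i), there is an $N$-element subset $T_0\subseteq T$ such that, for every $x\in T$, the vector $\hat x$ is a combination of the vectors $\hat x'$, $x'\in T_0$, with coefficients in $[-1,1]$. For $x\in T$ and $y\in F(T_0)$, this gives $|g_1(x,y)|\le Nm_1w$, and hence $|g(x,y)|\le Lw$. So $T\subseteq E(T_0)$. Moreover, if $T$ is heavy, then so is $T_0$.

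**Choosing the input.** Let $s=N+\lceil(N+1)\sqrt{\log K}\rceil$. Choose $K_0\ge10$ so that $K\ge2s$ whenever $K\ge K_0$. Draw $n$ inputs independently and uniformly from $\mathcal X$. Call a query *good* if its output has at least $K/2$ elements and contains no heavy set of size $s$.

Fix a query $y$. By Condition 1, its output size is binomial with mean $K$. By Chebyshev's inequality, the size is below $K/2$ with probability at most $4/K$.

Suppose the output contains a heavy set of size $s$. By compression, that set can be ordered so that its first $N$ elements form a heavy set $T_0$ reported by $y$, and its other elements lie in $E(T_0)$. Take a union bound over the ordered $s$-tuples of distinct indices, conditioning each time on the first $N$ points. The probability of this event is at most
$$n^s\left(\frac Kn\right)^N\left(\frac1{n\psi}\right)^{s-N}=\frac{K^N}{\psi^{s-N}}\le\frac1K.$$
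Thus $y$ is good with probability at least $1-5/K\ge1/2$. By Fubini's theorem, we can fix $n$ distinct inputs for which the good queries have volume at least $1/2$.

**Counting.** Consider a good query with $k\ge K/2$ outputs. Since $Q\le2k$, the nodes it visits are spanned by an out-tree with at most $ck$ nodes, for a constant integer $c$. Mark one node for each output. A depth-first tour of the tree has at most $2ck$ steps.

List the marked nodes in order of first visit, and form $\lfloor k/s\rfloor\ge k/(2s)$ groups of $s$ consecutive ones. The groups occupy disjoint stretches of the tour. So at most $k/(4s)$ of the stretches have more than $8cs$ steps. Each of the other groups lies in an out-tree with at most $h=8cs+1$ nodes, and there are at least $k/(4s)\ge K/(8s)$ such groups.

Call a set of $s$ inputs *local* if it is stored within an out-tree of at most $h$ nodes of the data structure. Such a set is specified by the root of that tree and three bits per node. Two bits tell which pointers are followed, and one tells whether the node is marked. Hence there are at most $8^hS$ local sets.

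Every good query lies in $F(T)$ for at least $K/(8s)$ local sets $T$ that are not heavy. Each such $F(T)$ has volume at most $\phi$. Integrating over the good queries gives
$$8^hS\,\phi\ge\frac{K}{16s}.$$
Since $h$ and $s$ are $O(\sqrt{\log K})$, the theorem follows. ∎

## Appendix B. Proof of Lemma 3

For a linear functional $\varphi$ on $\mathbb R^m$, let $\|\varphi\|=\mathbb E\,|\varphi(G(X))|$, where $X$ is uniform in $E$. By assumption, this is a norm. Apply Lemma 2(i) to its unit ball. We obtain $\varphi_1,\dots,\varphi_m$ of norm at most 1 such that every $\varphi$ equals $\sum_ic_i\varphi_i$ with $|c_i|\le\|\varphi\|$.

Let $E'=\{x\in E:\sum_i|\varphi_i(G(x))|\le2m\}$. This set is compact, and Markov's inequality gives $\mathrm{Vol}(E')\ge\mathrm{Vol}(E)/2$. For every $x\in E'$ and every $\varphi$, we have $|\varphi(G(x))|\le2m\,\|\varphi\|$. The determinant is a linear functional of each of its columns. Applying this inequality to the $m$ columns in turn proves the lemma. ∎
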